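\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\mass}{\operatorname{mass}}

\begin{document}

\title[Singular monopoles on Sasakian three-folds]{Singular monopoles on Sasakian three-folds: correspondence and existence for general gauge groups}
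\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Kobayashi--Hitchin correspondence for monopoles with Dirac singularities, for every compact connected gauge group, on every closed three-manifold with a geodesic shear-free unit vector field. This includes the irregular Sasakian three-folds. We then show that the moduli spaces are non-empty. On every compact Sasakian three-fold, and for every simply connected simple gauge group, there are irreducible solutions of the Bogomolny equation with arbitrary singular points and arbitrary non-zero weights. On Sasakian rational homology spheres we give a necessary and sufficient condition for existence, for $\mathrm U(n)$ and for all simple groups.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,g)$ be a closed, connected, oriented Riemannian three-manifold. Let $\xi$ be a unit vector field, and put $\alpha=g(\xi,\cdot)$ and $\omega=*\alpha$. Throughout we assume:
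\begin{equation}\tag{H}
\text{the flow of $\xi$ preserves $\alpha$ and the conformal class of $g|_{\ker\alpha}$.}
\end{equation}
In other words, $\xi$ is geodesic and shear-free. This is exactly the condition for the natural almost complex structure on $X\times\R$ to be integrable. It holds for every unit Killing field, hence for every Sasakian structure. It also holds on the mapping torus of any automorphism of a compact Riemann surface, for metrics $dt^2+g_t$ with $g_t$ in the given conformal class.

Let $K$ be a compact connected Lie group with complexification $G$. Let $c\in i\fk$ be central and let $P\subset X$ be finite. A \emph{monopole} is a principal $K$-bundle on $X\setminus P$ with a connection $\nabla$ and a section $\phi$ of the adjoint bundle, such that
\begin{equation}\label{eq:mono}
F_\nabla=*\nabla\phi-\tfrac i2\,c\,\omega .
\end{equation}
For $c=0$ this is the Bogomolny equation. For $X$ Sasakian and $K=\mathrm U(n)$ it is, up to normalisation, the Hermite--Einstein monopole equation of \cite{BH}.

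We regard cocharacters $k$ as elements of $i\fk$. Let $R$ be the distance to $p\in P$. The monopole has a \emph{Dirac singularity of weight $k$} at $p$ if, near $p$, the bundle can be identified with that of the Euclidean Dirac monopole of weight $k$ in such a way that
\begin{equation}\label{eq:dirac}
\phi=\frac{ik}{2R}+O(1),\qquad \nabla(R\phi)=O(1).
\end{equation}
The weight is defined up to the Weyl group.

\subsection*{Previous results}
Charbonneau and Hurtubise \cite{CH} proved a Kobayashi--Hitchin correspondence for singular $\mathrm U(n)$-monopoles on $S^1\times\Sigma$. Smith \cite{Sm} extended it to all $K$, and Mochizuki \cite{M} treated $\mathrm U(n)$ on flat three-tori.

On quasi-regular Sasakian three-folds, Biswas and Hurtubise \cite{BH} showed that $\mathrm U(n)$-monopoles inject into polystable meromorphic structures, and conjectured surjectivity. Yoshino \cite{Y} proved this, for $\mathrm U(n)$, whenever $\xi$ is a Killing field whose orbits are the fibres of a map to an orbifold Riemann surface. It is stated in \cite{Y} that all compact Sasakian three-folds are of this form, but that is true only after changing the Reeb field and the metric. For example, the weighted Sasakian sphere with irrational ratio of weights has only two closed orbits. For $P=\emptyset$ there is also the correspondence of Baraglia and Hekmati for taut Riemannian foliations \cite{BaH}; see also \cite{GKO}.

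A correspondence does not say whether monopoles with given singularities exist. For $\mathrm{SU}(2)$, Pauly computed the expected dimension of the moduli space \cite{P1} and studied the round sphere \cite{P2}. Esfahani \cite{E} used gluing to construct irreducible $\mathrm{SU}(2)$-monopoles with prescribed singularities on rational homology spheres, for any metric.

\subsection*{New results}
Meromorphic bundles and polystability are defined in Section \ref{s:setup}.

\begin{mainthm}\label{A}
Assume {\rm(H)}. Let $K$, $c$, $P$ and the cocharacters $(\lambda_p)_{p\in P}$ be arbitrary. The map $(\nabla,\phi)\mapsto(\nabla_\xi-i\phi,\nabla^{0,1})$ is a bijection between the isomorphism classes of
\begin{enumerate}
\item monopoles with Dirac singularities of weights $\lambda_p$, and
\item $c$-polystable meromorphic $G$-bundles on $(X,P)$ of weights $\lambda_p$.
\end{enumerate}
Moreover, every monopole with $|\phi|=O(1/R)$ near $P$ has Dirac singularities.
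\end{mainthm}

Compared with \cite{Y}, the orbits need not be closed, $\xi$ need not be Killing, and the group is arbitrary. The last assertion is an analogue of a local Euclidean theorem of Mochizuki and Yoshino \cite{MY}.

We call a monopole \emph{irreducible} if $(\nabla,\phi)$ reduces to no proper closed subgroup of $K$. Let $Q^\vee$ be the coroot lattice.

\begin{mainthm}\label{B}
Suppose that $\xi$ is Killing and $\int_X\alpha\wedge d\alpha\ne0$, as is the case on every Sasakian three-fold. Suppose that $[\fk,\fk]$ is simple and that the $\lambda_p$ are not all central. Assume either that
\begin{enumerate}
\item[(i)] $\lambda_p\in Q^\vee$ for every $p$, or that
\item[(ii)] $b_1(X)=0$ and $\sum_p\lambda_p\in Q^\vee$.
\end{enumerate}
Then the Bogomolny equation has uncountably many non-isomorphic irreducible solutions with Dirac singularities of weights $\lambda_p$.
\end{mainthm}

There is no condition on the positions of the points. Condition (i) is automatic when $K$ is simply connected.

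\begin{maincor}\label{C}
Let $X$ be Sasakian and $[\fk,\fk]$ simple. Suppose that $K$ is simply connected or that $b_1(X)=0$. A solution of the Bogomolny equation with weights $\lambda_p$ and non-central curvature exists if and only if $\sum_p\lambda_p\in Q^\vee$ and some $\lambda_p$ is not central.
\end{maincor}

For $\mathrm U(n)$ the condition is that the entries of all the weights add up to zero, and that some weight is not a multiple of $(1,\dots,1)$.

Theorem \ref{B} goes beyond \cite{E} in the gauge group and in allowing $b_1>0$, although \cite{E} allows more general metrics. It fails if $\int\alpha\wedge d\alpha=0$ (Remark \ref{r:torus}). We do not decide existence when $b_1>0$ and some $\lambda_p\notin Q^\vee$.

\subsection*{Methods}
For Theorem \ref{A} we use the perturbed equation of Uhlenbeck and Yau \cite{UY} and Simpson's limiting argument \cite{Si}. These were combined on non-compact Gauduchon manifolds in \cite{ZZZ}. We use no quotient of $X$. Instead we build Kronheimer's Hopf lift \cite{Kr} into the function spaces, which gives \eqref{eq:dirac} directly.

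For Theorem \ref{B} we construct stable bundles with solvable structure group, choosing the singularities in Mirkovi\'c--Vilonen cycles. The idea of making an extension stable by giving the subbundle a small negative real degree is familiar from non-K\"ahler surfaces \cite{BrH,T}.

\section{Meromorphic bundles}\label{s:setup}

Fix an embedding $K\subset\mathrm U(n)$, so that $G\subset\mathrm{GL}_n(\C)$. We use the same letter for a $G$-bundle and its associated vector bundle of rank $n$. Frames are always $G$-frames.

\subsection{Local formulas}
By (H) there are oriented local coordinates $(t,z=x+iy)$ in which
\[
\xi=\partial_t,\qquad \alpha=dt+\beta,\qquad g=\alpha^2+e^{2v}|dz|^2 .
\]
Here $\beta=\beta_1dx+\beta_2dy$ is independent of $t$, and $v=v(t,z)$. Put $Z=2\partial_z-(\beta_1-i\beta_2)\partial_t$ and write $d\alpha=\kappa\omega$. Then $[\xi,Z]=0$ and $[\bar Z,Z]=2i\kappa e^{2v}\xi$.

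A \emph{mini-holomorphic} $G$-bundle is one with local frames whose transition functions are holomorphic functions of $z$ alone. Equivalently, it has commuting covariant derivatives $D_\xi$ and $D_{\bar Z}$. We write $D''=(D_\xi,e^{-v}D_{\bar Z})$.

A \emph{metric} $h$ is a reduction to $K$. In a mini-holomorphic frame it is a positive Hermitian matrix $H\in G$. There is a unique unitary pair $(\nabla,\phi)$ with $\nabla_\xi-i\phi=D_\xi$ and $\nabla_{\bar Z}=D_{\bar Z}$. It is given by
\[
\nabla_Z=Z+H^{-1}ZH,\qquad 2i\phi=H^{-1}\xi H .
\]
Computing its curvature gives $F_\nabla-*\nabla\phi=-\frac i2\cK(h)\,\omega$, where
\begin{equation}\label{eq:K}
\cK(h)=-\xi(H^{-1}\xi H)-e^{-2v}\bar Z(H^{-1}ZH)+i\kappa H^{-1}\xi H .
\end{equation}
Conversely, the contraction of \eqref{eq:mono} with $\xi$ says that $[\nabla_\xi-i\phi,\nabla_{\bar Z}]=0$. So a monopole is the same thing as a mini-holomorphic bundle with a metric satisfying $\cK(h)=c$.

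In rank one, $\cK(he^f)=\cK(h)+\square f$, where
\[
\square=-\xi^2-\tfrac12e^{-2v}(Z\bar Z+\bar ZZ).
\]
This is a real elliptic operator without zeroth order term. If $\xi$ is Killing it is the positive Laplacian.

Up to a constant, $\cK$ is the contracted Chern curvature of the pull-back to the Hermitian surface $X\times\R$. It therefore satisfies two standard pointwise identities. First, let $s$ be self-adjoint and put $\Psi(x)=(e^x-1)/x$. Then
\begin{equation}\label{eq:basic}
\tr\big(s(\cK(he^s)-\cK(h))\big)=\tfrac12\square|s|^2+\langle\Psi(\ad s)D''s,D''s\rangle_h .
\end{equation}
To check this, let $Y=\xi$ or $Z$, and put $D'_Y=Y+\ad(H^{-1}YH)$. Replacing $H$ by $He^s$ adds $e^{-s}D'_Ye^s=\Psi(-\ad s)D'_Ys$ to $H^{-1}YH$. Now use $\tr(se^{-s}D'_Ye^s)=\frac12Y|s|^2$ and $(D'_Ys)^*=D_{\bar Y}s$.

Second, let $F$ be a mini-holomorphic subbundle with orthogonal projection $\pi$. The Gauss--Codazzi formula is
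\begin{equation}\label{eq:GC}
\tr\cK(h|_F)=\tr(\pi\cK(h))-|D''\pi|^2 .
\end{equation}

\subsection{Singular points}
Let $B$ be a coordinate box (an interval times a disc) centred at $p\in P$. Put $r=(t^2+|z|^2)^{1/2}$ and
\[
B^\pm=B\setminus\{z=0,\ \pm t\le0\}.
\]
A mini-holomorphic bundle on $B\setminus\{p\}$ has mini-holomorphic frames $e^\pm$ on $B^\pm$. They satisfy $e^-=e^+S(z)$, with $S$ holomorphic for $z\neq0$.

The bundle is \emph{meromorphic} at $p$ if $S$ is meromorphic at $0$. By the Cartan decomposition the frames can then be chosen so that $S=z^k$. The cocharacter $k$ is unique up to the Weyl group, and is called the \emph{weight}. For $\mathrm{GL}_n$ this is the definition of \cite{BH}.

Call a metric \emph{moderate} if, near each $p$, its matrices $H_\pm$ in the frames $e^\pm$ satisfy
\[
|H_\pm|+|H_\pm^{-1}|\le Cr^{-N}\quad\text{on }\{\pm t\ge0\}
\]
for some $C$ and $N$. This condition is independent of the frames, and it passes to subbundles and determinants. If $h$ and $he^s$ are both moderate, then $|s|=O(\log(1/r))$.

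\begin{lem}\label{l:moderate}
A metric with $|\phi|=O(1/r)$ is moderate. A bundle with a moderate metric is meromorphic.
\end{lem}

\begin{proof}
We argue as in \cite{MY}. A section $y$ that is constant in the frame $e^\pm$ satisfies $|\partial_t\log|y||\le C/r$. Integrating from a fixed slice $t=\pm t_0$ gives the first claim. On $t=0$ we have $H_-=S^*H_+S$. Hence $S^{\pm1}$ has polynomial growth, which gives the second claim.
\end{proof}

\subsection{The Hopf chart}
We normalise the coordinates at $p$ in three steps. Add a linear function of $x,y$ to $t$, so that $\beta(0)=0$. Replace $z$ by $az+a'z^2$, so that $v=v_1t+O(r^2)$ with $v_1$ constant. Finally add a quadratic function of $x,y$ to $t$, so that for some constant $b_0$
\begin{equation}\label{eq:norm}
\beta=b_0(x\,dy-y\,dx)-v_1(x\,dx+y\,dy)+O(|z|^2).
\end{equation}
Write $f=O_*(r^j)$ if the derivatives of $f$ of each order $l\geq0$ are $O(r^{j-l})$. Since $R^2$ is smooth, $R/r=1+O_*(r)$.

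Define the Hopf map on a small ball in $\C^2$ by
\[
t=\tfrac12(|w_1|^2-|w_2|^2),\qquad z=w_1w_2,\qquad\text{so that } r=\tfrac12|w|^2 .
\]
If $e^-=e^+z^k$, then $e=e^+w_1^k=e^-w_2^{-k}$ is a frame of the pull-back on $\{w\ne0\}$. Metrics and endomorphisms on $B\setminus\{p\}$ correspond to matrix functions in this frame which are \emph{equivariant}:
\[
H(e^{i\theta}w_1,e^{-i\theta}w_2)=e^{-i\theta k}H(w)e^{i\theta k}.
\]
The \emph{model metric} is $H=1$, that is, $H_\pm=(r\pm t)^{\mp k}$. It is moderate. For the Euclidean metric on $B$ it gives the Dirac monopole of weight $k$.

\begin{lem}\label{l:hopf}
In the frame $e$,
\begin{equation}\label{eq:hopf}
\tfrac r2\,\cK(h)=-a^{i\bar j}\partial_{\bar j}(H^{-1}\partial_iH)+b^iH^{-1}\partial_iH+\tfrac r2\,qk .
\end{equation}
Here $a$ is Hermitian, $a^{i\bar j}=\delta_{ij}+O_*(|w|^2)$, $b^i=O_*(|w|)$ and $q=O_*(1)$. In particular $a$, $b$ and $rq$ are Lipschitz at $w=0$, and the model metric has bounded $\cK$.
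\end{lem}

\begin{proof}
The $(1,0)$-vector fields
\[
V_0=\frac{w_1\partial_1-w_2\partial_2}{r},\qquad V_1=\frac{\bar w_2\partial_1+\bar w_1\partial_2}{r},\qquad V=V_1-(\beta_1-i\beta_2)V_0
\]
project to $\xi$, $2\partial_z$ and $Z$. We also have
\begin{equation}\label{eq:theta}
w_1^{-k}(H_+^{-1}\partial H_+)w_1^k=H^{-1}\partial H-k\,dw_1/w_1 .
\end{equation}
Substituting in \eqref{eq:K} gives \eqref{eq:hopf}, with $q=-\square\log(r+t)$ and
\[
a^{i\bar j}=\tfrac r2\big(V_0^i\bar V_0^j+e^{-2v}V^i\bar V^j\big),\qquad
b^i=\tfrac r2\big(-\bar V_0(V_0^i)-e^{-2v}\bar V(V^i)+i\kappa V_0^i\big).
\]
Direct calculation gives
\[
\tfrac r2\big(V_0^i\bar V_0^j+V_1^i\bar V_1^j\big)=\delta_{ij},\qquad \bar V_0(V_0^i)+\bar V_1(V_1^i)=0 .
\]
Since $v$ and $\beta_j$ are $O_*(|w|^2)$, the estimates for $a$ and $b$ follow.

The function $f=\log(r+t)$ satisfies $\partial_tf=1/r$ and $(\partial_x^2+\partial_y^2)f=-\partial_t^2f=t/r^3$. By \eqref{eq:norm},
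\[
q=-\frac{2v_1t^2}{r^3}-\frac{2v_1|z|^2}{r^3}+\frac{2v_1}{r}+O_*(1)=O_*(1).\qedhere
\]
\end{proof}

\begin{lem}\label{l:dirac}
If $H$ extends to a positive definite $C^2$ function near $w=0$, then \eqref{eq:dirac} holds.
\end{lem}

\begin{proof}
Put $m=-2ir\phi$. By \eqref{eq:theta},
\[
m=k-w_1H^{-1}\partial_1H+w_2H^{-1}\partial_2H .
\]
Thus $m\to k$ and $\bar\partial m=O(|w|)$, so $\bar V_0m$ and $\bar Vm$ are bounded. Since $m$ is self-adjoint and commutes with $\phi$, it follows that $\nabla m$ is bounded.

The distance from $m$ to the adjoint $K$-orbit of $k$ is therefore a Lipschitz function on $B\setminus\{p\}$. It tends to $0$ at $p$, so it is $O(r)$. Identify the $K$-bundle of $h$ with that of the model metric by $H^{1/2}$. The point of the orbit nearest to $m$ is then a smooth section, uniformly close to $k$ near $p$. A gauge transformation carries it to $k$, and in this gauge $m=k+O(r)$. Finally use $R/r=1+O_*(r)$.
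\end{proof}

\subsection{Degree and stability}
We use two standard facts about the scalar operator $\square$. There is a unique smooth positive probability measure $\nu$ with $\int\square f\,d\nu=0$ for all $f\in C^\infty(X)$. There is also a Green function $\mathcal G\ge0$, of size $O(1/\mathrm{dist})$, with
\[
f(x)=\int f\,d\nu+\int\mathcal G(x,\cdot)\,\square f\,d\nu .
\]
Integrals of functions and $L^2$ norms $\|\cdot\|$ on $X$ are taken with respect to $\nu$.

\begin{lem}\label{l:green}
Let $f\in L^1(X)$ satisfy $\int_{r<\delta}|f|=o(\delta^2)$ at each $p\in P$. Suppose that $\square f\le A$ on $X\setminus P$ as distributions, for a constant $A\ge0$. Then $\square f$ is a finite measure on $X\setminus P$ with total integral zero. Moreover $f\le\int f+C_0A$, where $C_0$ depends only on $(X,g,\xi)$.
\end{lem}

\begin{proof}
Take cut-off functions $\zeta_\delta\uparrow1$ which vanish for $r<\delta/2$, equal $1$ for $r>\delta$, and have $j$-th derivatives $O(\delta^{-j})$. For $\eta\in C^\infty(X)$,
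\[
\int\zeta_\delta\eta\,\square f=\int f\,\square^*(\zeta_\delta\eta)\longrightarrow\int f\,\square^*\eta .
\]
For $\eta=1$, monotone convergence gives the first claim. For general $\eta$ we then see that the distribution $\square f$ on $X$ has no part supported on $P$. The Green formula gives the bound.
\end{proof}

The \emph{degree} of a meromorphic line bundle is $\int\cK(h)$, for any moderate metric $h$ with $\cK(h)$ bounded above. Such metrics exist by Lemma \ref{l:hopf}. The value does not depend on $h$: compare $h$ with a metric equal to the model near $P$, and apply Lemma \ref{l:green}. For a vector bundle put $\deg F=\deg\det F$. By Lemma \ref{l:moderate}, every mini-holomorphic subbundle on $X\setminus P$ of a meromorphic bundle is meromorphic.

Let $\chi\in i\fk$ have eigenvalues $\chi_1<\dots<\chi_m$ on $\C^n$. Let $Q_\chi\subset G$ be the parabolic subgroup preserving, for each $j$, the sum of the first $j$ eigenspaces. A \emph{filtration} of $E$ is a pair $(\sigma,\chi)$, where $\sigma$ is a mini-holomorphic reduction to $Q_\chi$ on $X\setminus P$. It gives subbundles $0=E_0\subset\dots\subset E_m=E$. Put
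\[
\cW(\sigma,\chi)=\sum_j\chi_j\deg(E_j/E_{j-1})-\tr(c\chi).
\]
The filtration \emph{splits} if it is induced by a mini-holomorphic section of the adjoint bundle which is pointwise conjugate to $\chi$.

Suppose that $\cW\ge0$ for all filtrations. We call $E$ \emph{$c$-stable} if $\cW=0$ only for central $\chi$. We call it \emph{$c$-polystable} if every filtration with $\cW=0$ splits. For $\mathrm{GL}_n$ these are the usual notions for bundles of slope $c$.

Let $h$ be a moderate metric with $\cK(h)$ bounded. Let $\pi_j$ be the orthogonal projection onto $E_j$, and put $u=\sum\chi_j(\pi_j-\pi_{j-1})$. This section is pointwise conjugate to $\chi$. By \eqref{eq:GC},
\begin{equation}\label{eq:CW}
\cW(\sigma,\chi)=\int\tr\big(u(\cK(h)-c)\big)+\sum_{j<m}(\chi_{j+1}-\chi_j)\|D''\pi_j\|^2 .
\end{equation}

\section{Proof of Theorem \ref{A}}

\subsection{Polystability and uniqueness}\label{s:unique}
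Suppose that $h$ is moderate and $\cK(h)=c$. By \eqref{eq:CW}, $\cW\ge0$, and $\cW=0$ forces $D''u=0$. So $E$ is $c$-polystable.

Let $he^s$ be a second moderate solution. By \eqref{eq:basic},
\[
\square|s|^2=-2\langle\Psi(\ad s)D''s,D''s\rangle\le0 .
\]
Since $|s|^2=O(\log^2r)$, Lemma \ref{l:green} gives $D''s=0$. Hence $e^{s/2}$ is an isomorphism between the two monopoles.

\subsection{A gradient estimate}
\begin{lem}\label{l:grad}
On a ball in $\C^2$, let $a$ be continuous and positive Hermitian, and let $b$ be bounded. Suppose that $H\in W^{2,5}_{\rm loc}$ is positive Hermitian and
\[
|H|+|H^{-1}|+\big|a^{i\bar j}\partial_{\bar j}(H^{-1}\partial_iH)-b^iH^{-1}\partial_iH\big|\le A .
\]
Then on each smaller ball $|dH|$ is bounded in terms of $a$, $b$ and $A$.
\end{lem}

\begin{proof}
Suppose not. Take a sequence of counterexamples, and choose points maximising $|dH|$ times the distance to the boundary of an intermediate ball. Rescale about these points so that $|dH(0)|=1$. Then $|dH|\le2$ on balls whose radii tend to infinity. By the interior $W^{2,5}$ estimate, a subsequence converges in $C^1_{\rm loc}(\C^2)$.

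The limit $H$ is non-constant, and $H^{\pm1}$ are bounded. After a linear change of coordinates it solves $\sum_i\partial_{\bar i}(H^{-1}\partial_iH)=0$, so it is smooth. We now use the Liouville argument of Bando and Siu \cite{BS}. The equation gives the matrix inequalities
\begin{align*}
\sum\partial_i\partial_{\bar i}H&=\sum(\partial_iH)^*H^{-1}\partial_iH\ge0,\\
\sum\partial_i\partial_{\bar i}(H^{-1})&=\sum H^{-1}(\partial_iH)H^{-1}(\partial_iH)^*H^{-1}\ge0 .
\end{align*}
The averages of a bounded subharmonic function over large balls tend to its supremum. So the averages of $H$ tend to a matrix $H_\infty\ge H$, and the averages of $|H-H_\infty|$ tend to $0$. The averages of $H^{-1}$ then tend to $H_\infty^{-1}$, which gives $H^{-1}\le H_\infty^{-1}$. Thus $H=H_\infty$ is constant, a contradiction.
\end{proof}

\subsection{The perturbed equation}
Let $E$ be meromorphic. Fix a metric $h_0$ equal to the model near $P$. Put $\cK_0=\cK(h_0)$ and $A=\sup|\cK_0-c|<\infty$.

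We work with $h_0$-self-adjoint sections $s$ of the adjoint bundle. Define spaces $C^1$, $W^{2,5}$ and $L^5$ of such sections as follows. Away from $P$ use ordinary charts. Near $P$ use the corresponding spaces of equivariant $i\fk$-valued functions on the full ball in $\C^2$. The inclusion $W^{2,5}\subset C^1$ is compact. Let $\varrho>0$ be a smooth function on $X\setminus P$ equal to $r/2$ near $P$.

\begin{prop}\label{p:eps}
For each $\varepsilon>0$ there is $s\in W^{2,5}$, smooth on $X\setminus P$, with
\[
\cK(h_0e^s)+\varepsilon s=c .
\]
It satisfies
\begin{gather}
\sup|s|\le\|s\|+2C_0A,\label{eq:sup}\\
\int\langle\Psi(\ad s)D''s,D''s\rangle+\int\tr\big(s(\cK_0-c)\big)\le0 .\label{eq:energy}
\end{gather}
For $\varepsilon\le1$, a bound on $\|s\|$ gives a bound in $W^{2,5}$ which is independent of $\varepsilon$.
\end{prop}

\begin{proof}
For $\tau\in[0,1]$ consider the equation
\begin{equation}\label{eq:tau}
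e^{s/2}\cK(h_0e^s)e^{-s/2}+\varepsilon s=(1-\tau)\cK_0+\tau c .
\end{equation}
Both sides are $h_0$-self-adjoint, and $\tau=1$ is the required equation. Solutions in $W^{2,5}$ are smooth on $X\setminus P$ by elliptic regularity.

\emph{A priori bounds.} By \eqref{eq:basic},
\[
\tfrac12\square|s|^2+\langle\Psi(\ad s)D''s,D''s\rangle+\varepsilon|s|^2=\tau\tr\big(s(c-\cK_0)\big).
\]
Apply Lemma \ref{l:green} to $|s|^2$. Integration gives $\varepsilon\|s\|\le\tau A$, and gives \eqref{eq:energy} when $\tau=1$. The pointwise bound gives $\sup|s|^2\le\|s\|^2+2C_0A\sup|s|$, which implies \eqref{eq:sup}.

Once $\sup|s|$ is bounded, Lemmas \ref{l:hopf} and \ref{l:grad} bound $s$ in $C^1$. At a point outside $P$ we use for this a Hopf chart with $k=0$, centred at another nearby point. Linear estimates then bound $s$ in $W^{2,5}$. For $\tau=0$ the only solution is $s=0$.

\emph{The linearisation.} Multiply \eqref{eq:tau} by $\varrho$, and let $\cA\colon W^{2,5}\to L^5$ be the linearisation at $s=0$. By Lemma \ref{l:hopf}, in every chart $\cA$ has bounded coefficients and a real, scalar, elliptic, Lipschitz principal part $\cA_0$. We claim that $\cA$ is invertible.

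Suppose that $(\cA+\Lambda)s=0$ for a constant $\Lambda\ge0$. The quadratic part of \eqref{eq:basic} gives
\[
\tfrac12\square|s|^2+|D''s|^2+(\varepsilon+\Lambda/\varrho)|s|^2=0 .
\]
So $s=0$ by Lemma \ref{l:green}.

For large $\Lambda$, the Dirichlet inverse of $\cA_0+\Lambda$ on a coordinate ball maps $L^5$ to $W^{2,5}$. As a map to $W^{1,5}$ it has norm $O(\Lambda^{-1/2})$, by \cite[Theorems 9.14, 9.15]{GT} and interpolation. In a Hopf chart it preserves equivariant $i\fk$-valued functions, because $\cA_0$ is real and circle invariant. Patching these inverses with a partition of unity on $X$ gives a right inverse of $\cA+\Lambda$, up to an error of norm $O(\Lambda^{-1/2})$. So $\cA+\Lambda$ is bijective for large $\Lambda$. Hence $\cA$ has index zero, and being injective it is invertible.

\emph{Existence.} The second order part of $\varrho$ times \eqref{eq:tau} is $\Gamma(s)\cA_0s$, where
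\[
\Gamma(s)=\frac{\sinh(\frac12\ad s)}{\frac12\ad s}
\]
is an automorphism of $i\fk$. Applying $\Gamma(s)^{-1}$ puts the equation in the form $\cA s=\mathcal N_\tau(s)$, where $\mathcal N_\tau$ involves only $s$ and its first derivatives. The map $\mathcal N\colon[0,1]\times C^1\to L^5$ is continuous and is bounded on bounded sets. Also $\mathcal N_0(s)=O(\|s\|_{C^1}^2)$.

So $\cA^{-1}\mathcal N_\tau$ is a compact homotopy on $C^1$ whose fixed points are uniformly bounded. At $\tau=0$ its only fixed point is $0$, which has index $1$. The Leray--Schauder degree gives a fixed point at $\tau=1$.
\end{proof}

\subsection{Stable bundles}
\begin{prop}\label{p:stable}
If $E$ is $c$-stable, it has a metric with $\cK(h)=c$ which is $C^2$ and positive definite in the Hopf charts.
\end{prop}

\begin{proof}
Let $s_j$ be given by Proposition \ref{p:eps} for a sequence $\varepsilon_j\to0$. If $\|s_j\|$ has a bounded subsequence, a further subsequence converges weakly in $W^{2,5}$ to a solution of $\cK(h_0e^s)=c$. The coefficients of \eqref{eq:hopf} are Lipschitz, so Schauder theory gives the stated regularity.

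Suppose instead that $l_j=\|s_j\|\to\infty$. We follow \cite[\S5]{Si}. Put $u_j=s_j/l_j$. These sections are uniformly bounded by \eqref{eq:sup}. The function $\Psi_l(x)=\int_0^le^{\theta x}d\theta=l\Psi(lx)$ increases with $l$. So \eqref{eq:energy} gives, whenever $l\le l_j$,
\begin{equation}\label{eq:l}
\int\langle\Psi_l(\ad u_j)D''u_j,D''u_j\rangle+\int\tr\big(u_j(\cK_0-c)\big)\le0 .
\end{equation}
Thus $\|D''u_j\|$ is bounded. Since $u_j$ is self-adjoint, it is bounded in $W^{1,2}_{\rm loc}(X\setminus P)$. A subsequence converges weakly and almost everywhere to some $u$, and $\|u\|=1$. By lower semicontinuity, $u$ satisfies \eqref{eq:l} for every $l$.

As $l\to\infty$, $\Psi_l(x)$ tends to $1/|x|$ for $x<0$ and to $\infty$ for $x\ge0$. Hence $D''u$ lies almost everywhere in the negative eigenspaces of $\ad u$, and
\begin{equation}\label{eq:limit}
\int\langle|\ad u|^{-1}D''u,D''u\rangle+\int\tr\big(u(\cK_0-c)\big)\le0 .
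\end{equation}

Let $f$ be a real invariant polynomial on $i\fk$. Its gradient at $u$ commutes with $u$, so $D''f(u)=0$. A real function killed by $D''$ is constant. Hence $u$ is almost everywhere conjugate to a fixed $\chi\in i\fk$.

Let $\pi_j$ be the projection onto the first $j$ eigenspaces of $u$. Then $(1-\pi_j)D''\pi_j=0$. So in a mini-holomorphic frame the image of $\pi_j$ is a $W^{1,2}$ map to a Grassmannian, independent of $t$ and weakly holomorphic in $z$. By the regularity theorem of Uhlenbeck and Yau \cite{UY}, a weakly holomorphic $W^{1,2}$ map to a projective manifold is meromorphic. On a disc it is therefore holomorphic.

The resulting flags lie in the closed orbit $G/Q_\chi$ almost everywhere, hence everywhere. They define a filtration $(\sigma,\chi)$. Comparing matrix blocks gives
\[
\langle|\ad u|^{-1}D''u,D''u\rangle=\sum_{j<m}(\chi_{j+1}-\chi_j)|D''\pi_j|^2 .
\]
So $\cW(\sigma,\chi)\le0$, by \eqref{eq:CW} and \eqref{eq:limit}. By stability, $\chi$ is central and $u=\chi$.

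For central $\chi$, the values of $\cW$ at $\chi$ and at $-\chi$ are opposite, so both vanish. Formula \eqref{eq:CW} for the metric $h_0e^{s_j}$ then gives $\varepsilon_j\int\tr(\chi s_j)=0$. Hence $\|u\|^2=\lim\int\tr(\chi u_j)=0$, a contradiction.
\end{proof}

\subsection{Conclusion}
Let $E$ be $c$-polystable. Among the centralisers $L\subset G$ of tori in $K$, choose one of least dimension to which $E$ has a mini-holomorphic reduction $E_L$. Then $E_L$ is meromorphic. We claim that it is $c$-stable.

A filtration $(\sigma,\chi)$ of $E_L$ induces a filtration of $E$ with the same $\cW$. So $\cW\ge0$. If $\cW=0$, the induced filtration is split by a section $u$. In an $L$-frame adapted to $\sigma$, this section takes values in $\chi+\fn_\chi$, where $\fn_\chi$ is the Lie algebra of the unipotent radical of $Q_\chi$. Apply the $L$-equivariant projection $\fg\to\mathfrak l$. The result is a mini-holomorphic section with values in $\chi+(\fn_\chi\cap\mathfrak l)$, and every element of this set is $L$-conjugate to $\chi$. So $E_L$ reduces to the centraliser of $\chi$ in $L$. By minimality, $\chi$ is central in $\mathfrak l$. This proves the claim.

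Proposition \ref{p:stable} for $E_L$, together with Lemma \ref{l:dirac}, gives a moderate metric on $E$ with $\cK(h)=c$. It has Dirac singularities whose weights are those of $E$.

Conversely, take a monopole with $|\phi|=O(1/R)$. By Lemma \ref{l:moderate} and \S\ref{s:unique}, its bundle $E$ is meromorphic and $c$-polystable, and the monopole is isomorphic to the one just constructed on $E$. In particular it has Dirac singularities with the weights of $E$. This proves Theorem \ref{A}.\qed

\section{Line bundles}

From now on $\xi$ is Killing. Then $\nu$ is the normalised Riemannian volume, which is invariant under the flow. All line bundles are meromorphic, and $H^0$ denotes mini-holomorphic sections over $X\setminus P$.

A mini-holomorphic function extends across $P$ and is killed by $\square$. So the trivial bundle has $H^0=\C$. The weights of a line bundle add up to zero, since up to sign they are its Chern numbers on small spheres around $P$.

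Suppose that $f$ and $\xi f$ are integrable and that $f$ is smooth along almost every orbit. Invariance of $\nu$ gives
\begin{equation}\label{eq:flow}
\int\xi f=0 .
\end{equation}
Define $\mass L=\int(-i\phi)$, using any metric with $\phi=O(1/r)$. By \eqref{eq:flow} this does not depend on the metric. Degree and mass are additive under tensor products.

For $s\in\C$, let $\cO(s)$ be the trivial Hermitian line bundle with $D_\xi=\xi+s$ and $D_{\bar Z}=\bar Z$. Its unitary pair is $\nabla=d+i(\operatorname{Im}s)\alpha$, $\phi=i\operatorname{Re}s$. Thus
\begin{equation}\label{eq:Os}
\deg\cO(s)=-2\operatorname{Im}s\int\kappa,\qquad\mass\cO(s)=\operatorname{Re}s .
\end{equation}
Write $L(s)=L\otimes\cO(s)$.

\begin{lem}\label{l:gap}
There is $\delta_0>0$, depending only on $(X,g,\xi,P)$, with the following property. If $0\ne y\in H^0(L)$, then $\mass L=0$. If moreover $y$ has a zero, then $\deg L\ge\delta_0$.
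\end{lem}

\begin{proof}
Use a metric $h$ equal to the model near $P$, and put $f=\log|y|^2$. Locally, and on each $B^\pm$, the section $y$ is a holomorphic function of $z$. So its zero set is a finite union of orbits of $\xi|_{X\setminus P}$, each of finite length. For the same reason $\int_{r<\delta}|f|=O(\delta^3\log(1/\delta))$.

Off the zero set we have $\xi f=2i\phi$, so $\mass L=0$ by \eqref{eq:flow}. The Poincar\'e--Lelong formula in the variable $z$ gives
\[
\square f\,d\nu=\cK(h)\,d\nu-\frac{4\pi}{\operatorname{Vol}X}\,d\ell ,
\]
where $d\ell$ is length along the zero set, counted with multiplicity. By Lemma \ref{l:green}, $\deg L$ equals $4\pi/\operatorname{Vol}X$ times the total length. The lengths of the orbits of $\xi|_{X\setminus P}$ have a positive lower bound, because $X$ is covered by finitely many boxes, each containing at most one point of $P$.
\end{proof}

Let $\mathcal D\subset T_\C X$ be spanned by $\xi$ and $\bar Z$. Let $\Omega^q(L)$ be the smooth sections of $\bigwedge^q\mathcal D^*\otimes L$ on $X\setminus P$, and $\Omega_c^q(L)$ those with compact support in $X\setminus P$. The operator $D''$ extends to an elliptic complex $\Omega^0\to\Omega^1\to\Omega^2$.

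\begin{prop}\label{p:coh}
Fix $L$. The following hold for all real $M$ with $|M|$ sufficiently large.
\begin{enumerate}
\item[(a)] The map $D''\colon\Omega^1_c(L(M))\to\Omega^2_c(L(M))$ is onto.
\item[(b)] If some weight of $L$ is non-zero, there is a closed form in $\Omega^1_c(L(M))$ which does not lie in $D''\Omega^0(L(M))$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{A uniform estimate.} In this proof we drop the normalisation \eqref{eq:norm}. Near each $p$, add a function of $z$ to $t$ so that $\beta=-\varphi_y\,dx+\varphi_x\,dy$ for a real function $\varphi(z)$. Then $\bar Z(t+i\varphi)=0$. So $e^{-M(t+i\varphi)}$ is a mini-holomorphic frame of $\cO(M)$, of norm $e^{-Mt}$. Hence $L(M)$ has frames $e^\pm$ whose norms are comparable to $e^{-Mt}$ on compact subsets of $B^\pm$, uniformly in $M$.

Fix a small $\delta>0$. Let $Y$ be $X$ with the cylinders $\{|t|<\delta,\ |z|<\delta\}$ around $P$ removed. We claim that for large $|M|$ and all $y\in\Omega^0(L(M))$,
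\begin{equation}\label{eq:coercive}
\|y\|_Y\le C\|D''y\|_Y ,
\end{equation}
where $C$ is independent of $M$.

Let $\zeta=1$ outside the cylinders $\{|t|<2\delta,\ |z|<\delta\}$. Inside them, let $\zeta$ be a smooth function of $t$ which vanishes for $|t|\le\delta$ and equals $1$ near $|t|=2\delta$. Then $\zeta y$ is supported in $Y$ and is smooth along orbits. We have
\[
\xi|\zeta y|^2=2\operatorname{Re}\langle D_\xi(\zeta y),\zeta y\rangle+2i\phi|\zeta y|^2,
\]
and $i\phi=-M+O(1)$ on $Y$. By \eqref{eq:flow},
\[
(|M|-C)\|\zeta y\|\le C\big(\|D''y\|_Y+\|y\|_Y\big).
\]
Next, the Cauchy--Pompeiu formula gives
\[
\|f\|_{L^2(|z|<\delta)}\le C\big(\|f\|_{L^2(\delta<|z|<2\delta)}+\|\partial_{\bar z}f\|_{L^2(|z|<2\delta)}\big).
\]
Apply this to the coefficient of $y$ in the frame $e^\pm$, on each slice with $\delta\le\pm t\le2\delta$. The factor $e^{-Mt}$ is constant on the slice, so we obtain
\[
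\|y\|_Y\le C\big(\|\zeta y\|+\|D''y\|_Y\big)
\]
uniformly in $M$. The two estimates give \eqref{eq:coercive}.

\emph{Duality.} Let $\mathcal D^\perp$ be the line bundle with local mini-holomorphic frames $dz$. Put $L^\dagger=L^{-1}\otimes\mathcal D^\perp$, so that $L(M)^\dagger=L^\dagger(-M)$. Wedge product and integration pair $q$-forms with values in $L(M)$ with $(2-q)$-forms with values in $L(M)^\dagger$. Stokes' formula holds for $D''$ and this pairing.

Apply \eqref{eq:coercive} to $L(M)^\dagger$ and use the Hahn--Banach theorem. We obtain:
\begin{itemize}
\item[$(*)$] for each $L(M)$-valued $L^2$ two-form $\eta$ supported in $Y$, there is an $L^2$ one-form $\gamma$ supported in $Y$ with $D''\gamma=\eta$ on $X\setminus P$ and $\|\gamma\|\le C\|\eta\|$.
\end{itemize}
The same holds for $L(M)^\dagger$.

The elliptic complex has a properly supported parametrix $\mathcal P$ of order $-1$, meaning that $1-D''\mathcal P-\mathcal PD''$ is smoothing. So if $\gamma$ has compact support and $D''\gamma$ is smooth, then $\gamma-D''\mathcal P\gamma$ lies in $\Omega^1_c$.

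\emph{Proof of (a).} The case of forms supported in $Y$ is now done. By a partition of unity, it remains to treat $\eta=f\,dt\wedge d\bar z\otimes e^\pm$ with compact support in $B^\pm$. Let $\theta(t)$ have integral $1$ and support in $\delta<\pm t<2\delta$. Then $f-\theta\int f\,dt$ is the $t$-derivative of a function with compact support in $B^\pm$. So modulo $D''\Omega^1_c$, the form $\eta$ is supported in $Y$.

\emph{Proof of (b).} Let $M>0$. We construct compactly supported closed forms for $L(M)$ and for $L(M)^\dagger$ whose pairing is non-zero.

The weights add up to zero, so at some $p$ we have $e^-=z^{-m}e^+$ with $m\geq1$. Then $z^{-1}e^+=z^{m-1}e^-$ is mini-holomorphic on $B^-$. Choose smooth functions with
\begin{align*}
\theta(t)&=0\ \text{ for }t\le-3\delta, & \theta(t)&=1\ \text{ for }t\ge-2\delta,\\
\psi(z)&=1\ \text{ for }|z|\le2\delta, & \psi(z)&=0\ \text{ for }|z|\ge3\delta,\\
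\tau(t)&=1\ \text{ for }|t|\le4\delta, & \tau(t)&=0\ \text{ for }|t|\ge5\delta .
\end{align*}
Put $\check\theta(t)=\theta(-t)$ and
\[
\gamma=\tau\,D''(\theta\psi)\otimes z^{-1}e^+,\qquad
\gamma'=\tau\,D''(\check\theta\psi)\otimes(e^+)^*\otimes dz .
\]
These forms are smooth. They are supported in $Y\cap B^-$ and $Y\cap B^+$ respectively.

On the support of $\gamma$ we have $t\ge-3\delta$, and on the support of $D''\gamma$ we have $t\ge4\delta$. The same holds for $\gamma'$ with $t$ replaced by $-t$. Hence
\[
\|\gamma\|+\|\gamma'\|=O(e^{3\delta M}),\qquad\|D''\gamma\|+\|D''\gamma'\|=O(e^{-4\delta M}).
\]
The pairing is
\[
\int\gamma\wedge\gamma'=\int(\theta'\check\theta-\theta\check\theta')\,dt\wedge\psi\,d\psi\wedge\frac{dz}z=\int_\C d(\psi^2)\wedge\frac{dz}{z}=-2\pi i .
\]
By $(*)$ we can make $\gamma$ and $\gamma'$ closed by subtracting forms supported in $Y$ of norm $O(e^{-4\delta M})$. This changes the pairing by $O(e^{-\delta M})$, so the pairing stays non-zero for large $M$. Smoothing the two forms with $\mathcal P$ does not change it.

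By Stokes' formula, neither form is $D''$ of a section on $X\setminus P$. This proves (b) for $L(M)$ and for $L^\dagger(-M)$. Exchanging $L$ and $L^\dagger$ gives the case $M<0$.
\end{proof}

\section{Proof of Theorem \ref{B}}

Let $T\subset G$ be the complexification of a maximal torus of $K$, with roots $\Phi$ and Weyl group $W$. For a cocharacter $\lambda$ put
\[
\Pi(\lambda)=\operatorname{conv}(W\lambda)\cap(\lambda+Q^\vee).
\]
This is the set of weights of the irreducible representation of the dual group with extremal weight $\lambda$.

\subsection*{Step 1. An abelian bundle}
\emph{There is a meromorphic $T$-bundle $E_T$ whose weights $\mu_p$ lie in $\Pi(\lambda_p)$.}

In case (i), take $\mu_p=0$ and the trivial bundle.

In case (ii), take the $\lambda_p$ dominant. Tensor products of representations show that $\Pi(\sum\lambda_p)\subset\sum\Pi(\lambda_p)$, and the left side contains $0$. So there are $\mu_p\in\Pi(\lambda_p)$ with $\sum\mu_p=0$. We can then solve $\square\phi=2\pi i\sum\mu_p\delta_p$, with delta functions taken relative to the Riemannian volume. The solution is asymptotic to $i\mu_p/2R$ at $p$.

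The closed form $*d\phi/2\pi i$ has integral periods on the small spheres around $P$. These spheres generate $H_2(X\setminus P;\Z)$, since $b_1(X)=0$. So $*d\phi$ is the curvature of a connection. By Theorem \ref{A}, this abelian monopole gives the required bundle.

\subsection*{Step 2. The local singularities}
Fix $p_0$ with $\lambda_{p_0}$ non-central. Choose the positive roots $\Phi^+$ so that $\mu_{p_0}$ is dominant, and let $U$ be the corresponding maximal unipotent subgroup.

In the affine Grassmannian $G((z))/G[[z]]$, consider the orbits $\Gr^\lambda=G[[z]]z^\lambda$ and $S_\mu=U((z))z^\mu$. We use the following theorem of Mirkovi\'c and Vilonen \cite[Theorem 3.2]{MV}, which holds for every connected reductive group. The variety $S_\mu\cap\Gr^\lambda$ is non-empty exactly when $\mu\in\Pi(\lambda)$, and in that case
\begin{equation}\label{eq:MV}
\dim(S_\mu\cap\Gr^\lambda)=\tfrac12\sum_{a\in\Phi^+}\big(|\langle a,\lambda\rangle|+\langle a,\mu\rangle\big).
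\end{equation}

Call $\Phi'\subset\Phi^+$ \emph{closed} if $\fn=\bigoplus_{a\in\Phi'}\fg_a$ is a subalgebra, and then put $N=\exp\fn$. Call $a\in\Phi'$ \emph{indecomposable} if it is not a sum of two elements of $\Phi'$.

\begin{lem}\label{l:local}
There are a closed set $\Phi'$ and elements $u_p\in N(\C[z,z^{-1}])$ such that:
\begin{enumerate}
\item $u_pz^{\mu_p}\in G[[z]]z^{\lambda_p}G[[z]]$ for every $p$;
\item $\operatorname{Lie}T$ and the spaces $\fg_{\pm a}$, $a\in\Phi'$, generate $\fg$;
\item for each indecomposable $a\in\Phi'$ there is a point $p$ such that either $\langle a,\mu_p\rangle\ne0$, or the $\fg_a$-component of $\log u_p$ has a pole at $z=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\lambda=\lambda_{p_0}$ and $\mu=\mu_{p_0}$. Let $G_1\supset T$ be a proper connected reductive subgroup, with roots $\Phi_1$. There are only finitely many such subgroups. Consider the set
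\[
(U\cap G_1)((z))z^\mu\cap\Gr^\lambda .
\]
It is a finite union of the analogous intersections for the group $G_1$, with $\lambda$ replaced by elements $\lambda'\in W\lambda$. Their dimensions are given by \eqref{eq:MV} for $\lambda'$, with the sum restricted to $\Phi_1\cap\Phi^+$.

The omitted terms are non-negative, because $\mu$ is dominant. At least one is positive. Indeed, the subalgebra generated by the $\fg_a$ with $a\notin\Phi_1$ is a non-zero ideal, so it equals $[\fg,\fg]$, and the non-central element $\lambda'$ cannot commute with it. So these sets all have smaller dimension than $S_\mu\cap\Gr^\lambda$. Choose $x_{p_0}\in S_\mu\cap\Gr^\lambda$ outside all of them. For $p\ne p_0$ choose any $x_p\in S_{\mu_p}\cap\Gr^{\lambda_p}$.

Let $\Phi'$ be a minimal closed set such that each $x_p$ is represented by $u_pz^{\mu_p}$ with $u_p\in N((z))$. Truncating $\log u_p$ at high order does not change $x_p$, so we may take it to be a Laurent polynomial. Then (1) holds. The subalgebra generated in (2) is the Lie algebra of a connected reductive group containing $T$ and $N$. By the choice of $x_{p_0}$, this group is $G$.

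Suppose that (3) fails for an indecomposable root $a$. The map $u\mapsto(\log u)_a$ is a homomorphism on $N$, and its kernel corresponds to the closed set $\Phi'\setminus\{a\}$. Multiply each $u_p$ on the right by $\exp(-(\log u_p)_a)$. This factor lies in $G[[z]]$ and commutes with $z^{\mu_p}$, so $x_p$ is unchanged. This contradicts the minimality of $\Phi'$.
\end{proof}

\subsection*{Step 3. Degrees and masses}
For a character $\eta$ of $T$, let $L_\eta$ be the line bundle associated with $E_T$. For each simple root, choose a dominant character $\omega_j$ which is positive on its coroot and zero on the other simple coroots. Let $V_j$ be the irreducible representation with highest weight $\omega_j$. Put $d=\sum_{a\in\Phi'}a^\vee$, and fix $\varepsilon>0$ such that
\[
\varepsilon|\langle\eta,d\rangle|<\delta_0/2\quad\text{for every weight $\eta$ of every $V_j$.}
\]

For $s\in\operatorname{Hom}(\C^*,T)\otimes\C$, we may twist $E_T$ so that each $L_\eta$ becomes $L_\eta(\langle\eta,s\rangle)$. This does not change the weights. By hypothesis $\int\kappa\ne0$. So by \eqref{eq:Os} we can choose $\operatorname{Im}s$ to make
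\begin{equation}\label{eq:degs}
\deg L_\eta=-\varepsilon\langle\eta,d\rangle\quad\text{for all }\eta .
\end{equation}
The real part of $s$ does not affect degrees. Choose it far from the root hyperplanes, so that the conclusions of Proposition \ref{p:coh} hold for each $L_a$, $a\in\Phi'$. By avoiding countably many further hyperplanes, we also arrange that $\mass L_\eta\ne0$ for all $\eta\ne0$. Lemma \ref{l:gap} then gives
\begin{equation}\label{eq:H0}
H^0(L_\eta)=0\quad\text{for }\eta\ne0 .
\end{equation}

\subsection*{Step 4. The bundle}
We replace the operator $D''$ of $E_T$ by $D''+A$, where $A=\sum_{a\in\Phi'}A_a$ and $A_a\in\Omega^1(E_T(\fg_a))\cong\Omega^1(L_a)$. The integrability condition is
\begin{equation}\label{eq:MC}
D''A_a+\tfrac12[A,A]_a=0\qquad(a\in\Phi').
\end{equation}

We first define $A$ near $p$. Take frames of $E_T$ with $e^-=e^+z^{\mu_p}$. Let $n_p$ be the section of $E_T(\fn)$ on $\{z\ne0\}$ given by $\log u_p(z)$ in the frame $e^+$. Let $f$ be a smooth function on $B\setminus\{p\}$, equal to $0$ near the negative $t$-axis and to $1$ near the positive $t$-axis. Put
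\[
A^p=-(D''f)\,n_p .
\]
This form is smooth on $B\setminus\{p\}$ and satisfies \eqref{eq:MC}. The frames
\[
\tilde e^+=\exp((f-1)n_p)\,e^+,\qquad\tilde e^-=\exp(fn_p)\,e^-
\]
are smooth on $B^\pm$ and are mini-holomorphic for $D''+A^p$. They satisfy $\tilde e^-=\tilde e^+u_pz^{\mu_p}$. So $D''+A^p$ is meromorphic of weight $\lambda_p$.

We now construct $A_a$ by induction on the height of $a$, keeping $A_a=A^p_a$ near each $p$. The term $[A,A]_a$ involves only roots of smaller height. Extend the forms $A^p_a$ to $X\setminus P$ using cut-off functions. The resulting error in \eqref{eq:MC} has compact support, and Proposition \ref{p:coh}(a) removes it.

If $a$ is indecomposable, then $[A,A]_a=0$ and $A_a$ is closed. Before continuing the induction, we arrange that
\begin{equation}\label{eq:nonexact}
A_a\notin D''\Omega^0(L_a)\quad\text{for indecomposable }a .
\end{equation}
If $L_a$ has a non-zero weight, we add the form of Proposition \ref{p:coh}(b) when necessary. Otherwise, by Lemma \ref{l:local}(3), some $n=(\log u_p)_a$ has a pole, and then \eqref{eq:nonexact} is automatic. Indeed, suppose that $-(D''f)n=D''y$ near $p$. On a smaller box, $y+fn$ is mini-holomorphic on $B^-$ and $y+(f-1)n$ is mini-holomorphic on $B^+$. Since $L_a$ has weight zero, their difference $n$ is holomorphic at $z=0$, a contradiction.

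We have constructed a meromorphic bundle $E$ with structure group $J=T\ltimes N$. As a $G$-bundle it has weights $\lambda_p$.

\subsection*{Step 5. Sections}
\begin{lem}\label{l:sections}
For every finite-dimensional algebraic $J$-module $V$, the natural inclusion $V^J\to H^0(E(V))$ is onto.
\end{lem}

\begin{proof}
We use induction on $\dim V$. Since $J$ is connected and solvable, $V$ has a one-dimensional submodule $\C_\eta$, on which $\fn$ acts trivially.

Let $y\in H^0(E(V))$. By induction, its image in $E(V/\C_\eta)$ is an invariant vector. Lift this vector to a $T$-fixed vector $v\in V$. Then $\fn v\subset\C_\eta$, and $y=v+y'$ with $y'\in\Omega^0(L_\eta)$ and
\[
D''y'+Av=0 .
\]
Comparing weights shows that $\fg_av=0$ for all $a\in\Phi'$ other than $\eta$. Also $[\fn,\fn]v=0$. So if $\fn v\ne0$, then $\eta$ is an indecomposable element of $\Phi'$ and $A_\eta$ is exact. This contradicts \eqref{eq:nonexact}.

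Hence $v\in V^J$ and $y'\in H^0(L_\eta)$. If $\eta\ne0$, then $y'=0$ by \eqref{eq:H0}. If $\eta=0$, then $y'$ is constant.
\end{proof}

\subsection*{Step 6. Stability}
We claim that every mini-holomorphic line subbundle $\ell\subset E(V_j)$ has negative degree. The bundle $E(V_j)$ has a filtration whose quotients are the $L_\eta$, with $\eta$ a weight of $V_j$. So there is a non-zero map $\ell\to L_\eta$ for some such $\eta$.

If this map has a zero, Lemma \ref{l:gap} gives
\begin{equation}\label{eq:low}
\deg\ell\le\deg L_\eta-\delta_0<-\delta_0/2 .
\end{equation}

Otherwise $\ell\cong L_\eta$, and the inclusion of $\ell$ is a non-zero section of $E(V_j\otimes\C_{-\eta})$. By Lemma \ref{l:sections}, there is a non-zero $v\in V_j$ of weight $\eta$ with $\fn v=0$. The representation theory of $\mathfrak{sl}_2$ gives $\langle\eta,a^\vee\rangle\ge0$ for all $a\in\Phi'$, with equality only if $\fg_{-a}v=0$. Equality cannot hold for all $a\in\Phi'$, since by Lemma \ref{l:local}(2) the line $\C v$ would then be $G$-invariant. So $\deg\ell=-\varepsilon\langle\eta,d\rangle<0$. This proves the claim.

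Now let $(\sigma,\chi)$ be a filtration of the $G$-bundle $E$, and take $c=0$. After conjugating by $K$, we may assume that $\chi\in\operatorname{Lie}T$ and $TU\subset Q_\chi$. The number $\cW(\sigma,\chi)$ is the degree attached by $\sigma$ to the real character $\tr(\chi\,\cdot)$ of $Q_\chi$. The negative of this character is dominant, so
\[
-\tr(\chi\,\cdot)=\sum_jm_j\omega_j+\eta_0,\qquad m_j\ge0,
\]
where $\eta_0$ is a real combination of characters of $G$. By \eqref{eq:degs}, $\eta_0$ contributes degree zero.

If $m_j>0$, then $Q_\chi$ preserves the highest weight line of $V_j$, and so $\sigma$ defines a line subbundle $\ell_j\subset E(V_j)$. Therefore
\[
\cW(\sigma,\chi)=-\sum_{m_j>0}m_j\deg\ell_j .
\]
This is zero if $\chi$ is central, and positive otherwise. So $E$ is $0$-stable. By Theorem \ref{A} it carries a solution of the Bogomolny equation with Dirac singularities of weights $\lambda_p$.

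\subsection*{Step 7. Irreducibility and the number of solutions}
Let $V$ be a representation of $G$. A vector of weight zero which is killed by $\fg_a$ is also killed by $\fg_{-a}$. So Lemmas \ref{l:local}(2) and \ref{l:sections} give
\[
H^0(E(V))=V^J=V^G .
\]
Suppose that the monopole reduces to a proper closed subgroup $K_1\subset K$. By the Peter--Weyl theorem, there is a representation $V$ with $\dim V^{K_1}>\dim V^K$. Each vector of $V^{K_1}$ gives a section killed by $\nabla$ and by $\phi$, hence an element of $H^0(E(V))$. This is a contradiction, so the monopole is irreducible.

By \eqref{eq:low} and Step 6, the line subbundles of $E(V_1)$ of degree greater than $-\delta_0/2$ have only finitely many masses. This finite set is an isomorphism invariant of $E$, and it contains $\mass L_{\omega_1}$. As $\operatorname{Re}s$ varies in Step 3, $\mass L_{\omega_1}$ takes uncountably many values. So there are uncountably many isomorphism classes. This proves Theorem \ref{B}.\qed

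\begin{proof}[Proof of Corollary \ref{C}]
The class of a $K$-bundle in $H^2(X\setminus P;\pi_1K)$ vanishes on the sum of the small spheres around $P$. So $\sum\lambda_p\in Q^\vee$ is necessary.

Let $\phi'$ be the $[\fk,\fk]$-component of $\phi$. The curvature is central exactly when $\nabla\phi'=0$. The Bogomolny equation and the Bianchi identity give $\square|\phi'|^2=-2|\nabla\phi'|^2$. If all the weights are central, then $\phi'$ is bounded, and Lemma \ref{l:green} gives $\nabla\phi'=0$. If some weight is not central, then $|\phi'|$ is unbounded, so $\nabla\phi'\ne0$. Existence in that case is Theorem \ref{B}.
\end{proof}

\begin{rem}\label{r:torus}
The hypothesis $\int\alpha\wedge d\alpha\ne0$ cannot be dropped from Theorem \ref{B}. Let $X=S^1\times\Sigma$ with $\Sigma$ an elliptic curve. We show that there is no $\mathrm{SU}(2)$-monopole with a single singularity, of weight $(1,-1)$.

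Such a monopole would give an $\mathrm{SL}_2$-bundle $V$ on $\Sigma$, whose monodromy $\rho$ has a single simple pole, at a point $q$. The function $\tr\rho$ has at most one simple pole, so it is constant. For an eigenvalue $\lambda$, the map $\rho-\lambda\colon V\to V(q)$ has generic rank one. Its kernel $F_1$ and its saturated image $F_2\subset V$ are $\rho$-invariant, and there is a non-zero map $F_1^{-1}\to F_2(q)$. So $\deg F_1+\deg F_2\ge-1$, and one of the two has degree at least $0$.

That line bundle sweeps out a line subbundle on $X\setminus P$ of weight zero and non-negative degree. By polystability the bundle is then a sum of two line bundles of weight zero, a contradiction.
\end{rem}

\begin{thebibliography}{ZZZ}

\bibitem[BS]{BS} S. Bando and Y.-T. Siu, \emph{Stable sheaves and Einstein--Hermitian metrics}, in: Geometry and Analysis on Complex Manifolds, World Scientific, 1994, 39--50.

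\bibitem[BaH]{BaH} D. Baraglia and P. Hekmati, \emph{A foliated Hitchin--Kobayashi correspondence}, Adv. Math. 408 (2022), 108661.

\bibitem[BH]{BH} I. Biswas and J. Hurtubise, \emph{Monopoles on Sasakian three-folds}, arXiv:1412.4050.

\bibitem[BrH]{BrH} P. Braam and J. Hurtubise, \emph{Instantons on Hopf surfaces and monopoles on solid tori}, J. Reine Angew. Math. 400 (1989), 146--172.

\bibitem[CH]{CH} B. Charbonneau and J. Hurtubise, \emph{Singular Hermitian--Einstein monopoles on the product of a circle and a Riemann surface}, Int. Math. Res. Not. (2011), 175--216.

\bibitem[E]{E} S. Habibi Esfahani, \emph{Singular monopoles on closed 3-manifolds}, arXiv:2210.13754.

\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem[GKO]{GKO} L. H. S. Gomes, H. Kasuya and T. Ono, \emph{Kobayashi--Hitchin correspondence on equivariant and basic bundles}, arXiv:2611.18283.

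\bibitem[Kr]{Kr} P. Kronheimer, \emph{Monopoles and Taub--NUT metrics}, M.Sc. thesis, Oxford, 1985.

\bibitem[MV]{MV} I. Mirkovi\'c and K. Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. 166 (2007), 95--143.

\bibitem[M]{M} T. Mochizuki, \emph{Triply periodic monopoles and difference modules on elliptic curves}, arXiv:1903.03264.

\bibitem[MY]{MY} T. Mochizuki and M. Yoshino, \emph{Some characterizations of Dirac type singularity of monopoles}, arXiv:1702.06268.

\bibitem[P1]{P1} M. Pauly, \emph{Monopole moduli spaces for compact 3-manifolds}, Math. Ann. 311 (1998), 125--146.

\bibitem[P2]{P2} M. Pauly, \emph{Spherical monopoles and holomorphic functions}, Bull. London Math. Soc. 33 (2001), 83--88.

\bibitem[Si]{Si} C. Simpson, \emph{Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc. 1 (1988), 867--918.

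\bibitem[Sm]{Sm} B. H. Smith, \emph{Singular $G$-monopoles on $S^1\times\Sigma$}, arXiv:1501.03337.

\bibitem[T]{T} A. Teleman, \emph{Donaldson theory on non-K\"ahlerian surfaces and class VII surfaces with $b_2=1$}, Invent. Math. 162 (2005), 493--521.

\bibitem[UY]{UY} K. Uhlenbeck and S.-T. Yau, \emph{On the existence of Hermitian--Yang--Mills connections in stable vector bundles}, Comm. Pure Appl. Math. 39 (1986), S257--S293.

\bibitem[Y]{Y} M. Yoshino, \emph{A Kobayashi--Hitchin correspondence between Dirac-type singular mini-holomorphic bundles and HE-monopoles}, arXiv:1902.09995.

\bibitem[ZZZ]{ZZZ} C. Zhang, P. Zhang and X. Zhang, \emph{Higgs bundles over non-compact Gauduchon manifolds}, arXiv:1804.08994.

\end{thebibliography}
\end{document}
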